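\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}

\title{Nonnegative Rank of Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every integer between the complex generic rank and the maximum nonnegative rank is a nonnegative typical rank. We ask which of them a random tensor has. We show that, with probability tending to one, a uniformly random $n\times n\times n$ probability tensor has nonnegative rank exactly $n^2$. This is the largest possible value and about three times the generic rank. More generally, the nonnegative rank is maximal with high probability in every format with a sufficiently long side, and all shortest nonnegative decompositions are close to decompositions into fibers. For $2\times\dots\times2$ tensors of order $d$ the answer is $2^d/(\log d)^{1+o(1)}$, far from both ends of the range of typical ranks. We also determine the asymptotic error of a best nonnegative rank-$r$ approximation of a tensor of fixed order whose entries are independent and have any given nonnegative distribution of finite variance.
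\end{abstract}

\keywords{nonnegative tensors, nonnegative tensor rank, nonnegative typical ranks, random tensors, best nonnegative rank-$r$ approximations, latent class models}
\subjclass[2020]{15A69, 60B20, 14P10, 62R01}

\maketitle

\section{Introduction}

The joint distribution of several discrete random variables is a nonnegative tensor. Its nonnegative rank is the least number of states of a hidden variable that makes the observed variables conditionally independent. A basic question is how large this number is for most distributions. Over the complex numbers the corresponding question is answered by a single integer, the generic rank. Over the nonnegative reals there are many typical ranks, each attained on a set of positive volume. Qi, Comon, and Lim \cite{QCL} showed that for $n\times n\times n$ tensors with $n\ge4$ these are all the integers $r$ with
\begin{equation}\label{eq:range}
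\left\lceil\frac{n^3}{3n-2}\right\rceil\le r\le n^2 .
\end{equation}
Sumi, Miyazaki, and Sakata \cite{SMS} extended this to every format: if a tensor has $N$ entries and its longest side is $n$, the nonnegative typical ranks run from the complex generic rank to $N/n$. These results do not tell us how the volume is shared among the typical ranks. That is the subject of this article.

Our main result (Theorem~\ref{thm:main}) is that the largest typical rank takes almost all of it. If $n$ is large and $\log N\le n^{1/100}$, then all but a fraction $\exp(-n^{1/100})$ of the probability simplex consists of tensors of nonnegative rank exactly $N/n$. Thus the ranks in \eqref{eq:range} other than $n^2$ have total probability tending to zero, even though $n^2-1$ rank-one terms have about three times as many parameters as the tensor has entries. The theorem also describes all shortest decompositions: each of their terms is uniformly close to a single fiber of the tensor.

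When the sides are bounded and the order $d$ grows, the answer is different. We show in Theorem~\ref{thm:order} that the nonnegative rank is then $N/(\log d)^{1+o(1)}$ with high probability, whereas a parameter count suggests $N/d$ and the maximum is of order $N$. Finally, Theorem~\ref{thm:approx} gives the error of a best nonnegative rank-$r$ approximation of a random tensor of fixed order. To first order, one cannot do better than to copy $r$ fibers and replace all other entries by the mean.

As far as we know, the best lower bound previously available for most tensors of a large format was the complex generic rank. Mont\'ufar and Morton \cite{MM} bounded the volumes of mixture models by counting modes. Seigal and Mont\'ufar \cite{SM} described the $2\times2\times2$ tensors of nonnegative rank at most three and estimated by simulation that they fill $75.3\%$ of the simplex. For real rank, probabilities of typical ranks have been found in special formats \cite{BF,BER}, and covering numbers have been used to show that random tensors are far from those of small real rank \cite{ZK}. Wang and Yuan \cite{WY} give deterministic criteria, based on dimensions and supports, for a given nonnegative decomposition to be shortest.

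No dimension count can prove Theorem~\ref{thm:main}, since all the sets involved have full dimension. We use instead the fact that each term of a nonnegative decomposition lies entrywise below the tensor. We set aside the terms that account for nearly all the large entries of some fiber, and show that together they contribute almost nothing outside their own fibers. The remaining terms must then account for the uncovered positions, and we show that there are too few of them to do so. All errors in this argument are proportional to the number of uncovered positions rather than to $N$. This is why it detects a single missing term.

Section~\ref{sec:prelim} recalls the probabilistic tools that we need, and Section~\ref{sec:fibers} contains a counting lemma for unions of fibers. Section~\ref{sec:below} studies the rank-one tensors that lie below a random tensor. The three theorems are proved in Sections~\ref{sec:max}, \ref{sec:order}, and \ref{sec:approx}; the last two of these do not depend on Sections~\ref{sec:fibers}--\ref{sec:max}.

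We now fix notation. Let $d\ge2$ and $n_1,\dots,n_d\ge2$, and put
\[
\Omega\coloneqq[n_1]\times\dots\times[n_d],\qquad N\coloneqq n_1\cdots n_d,\qquad n\coloneqq\max_i n_i ,
\]
where $[k]=\{1,\dots,k\}$. A tensor is a real function on $\Omega$, and the elements of $\Omega$ are \emph{positions}. Inequalities between tensors, the norms $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$, and the Euclidean norm $\norm{\cdot}$ are all entrywise. The \emph{nonnegative rank} $\rank_+(A)$ of $A\ge0$ is the least $r$ such that $A$ is a sum of $r$ tensors $u_1\otimes\dots\otimes u_d$ with $u_i\in\RR_+^{n_i}$. The set $D_r\coloneqq\{A\ge0:\rank_+(A)\le r\}$ is closed \cite{LC}.

A \emph{box} is a product $I_1\times\dots\times I_d$ of nonempty sets $I_i\subseteq[n_i]$, called its sides. A \emph{fiber} of mode $i$ is a box whose $i$th side is $[n_i]$ and whose other sides are singletons. We write $A|_S$ for the tensor that agrees with $A$ on $S\subseteq\Omega$ and vanishes elsewhere. Partitioning $\Omega$ into fibers of length $n$ shows that $\rank_+(A)\le N/n$.

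A \emph{random tensor with law $\xi$} has as its entries independent copies of a random variable $\xi\ge0$. If $\xi$ is exponential with mean one, then $A/\norm{A}_1$ is uniformly distributed on the simplex $\Delta\coloneqq\{A\ge0:\norm{A}_1=1\}$. In this case probabilities of nonnegative ranks are relative volumes in $\Delta$. Logarithms are natural.

\section{Concentration inequalities}\label{sec:prelim}

The following standard facts may be found in \cite{BLM,Ver}.

\begin{proposition}[Bounded differences]\label{prop:mcd}
Let $\Phi$ be a function of $M$ independent random variables that changes by at most $b$ when one of them is changed. For $t>0$, each of the events $\Phi\ge\EE\Phi+t$ and $\Phi\le\EE\Phi-t$ has probability at most $\exp(-2t^2/(Mb^2))$.
\end{proposition}

\begin{proposition}[Bernstein]\label{prop:bern}
Let $Z_1,\dots,Z_k\ge0$ be independent and identically distributed, with $\PP(Z_1>y)\le e^{-y}$ for $y\ge0$. If $k\le n$ and $0<\delta\le1$, then
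\[
\PP(Z_1+\dots+Z_k\ge k\,\EE Z_1+\delta n)\le2e^{-c\delta^2n},
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proposition}[Maximal inequality]\label{prop:maxineq}
Let $Z$ be a vector with independent centered coordinates, each taking values in an interval of length one. If $\mathcal F$ is a finite nonempty set of vectors of Euclidean norm at most $b$, then $\EE\max_{F\in\mathcal F}\langle F,Z\rangle\le b\sqrt{\log|\mathcal F|}$.
\end{proposition}

The next two results are needed only in Section~\ref{sec:approx}. The first is the Hanson--Wright inequality applied to an orthogonal projection.

\begin{proposition}\label{prop:hw}
Let $G\in\RR^N$ have independent centered coordinates of variance $\sigma^2$, bounded by $K$ in absolute value. For every subspace $V$ and $0<t\le1$,
\[
\PP\bigl(\dist(G,V)^2\le\sigma^2(N-\dim V)-tN\bigr)\le2e^{-ct^2N},
\]
where $c>0$ depends only on $K$.
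\end{proposition}

\begin{proposition}[Maurey]\label{prop:maurey}
Let $\mathcal N$ be a set of unit vectors in a Euclidean space, $\rho>0$, and $k\ge1$ an integer. Every point of $\rho\conv(\mathcal N)$ is within distance $\rho/\sqrt k$ of the span of some $k$ elements of $\mathcal N$.
\end{proposition}

\section{Unions of fibers}\label{sec:fibers}

A decomposition may use fibers of several modes, and these may cross. The set that they leave uncovered therefore need not be a union of fibers. We show that there are nevertheless few such sets.

\begin{definition}
A fiber is \emph{long} if it has at least $n/2$ positions. A \emph{gap} is a nonempty set of the form $\Omega\setminus(L_1\cup\dots\cup L_k)$, where $0\le k\le N/n$ and $L_1,\dots,L_k$ are long fibers, not necessarily distinct.
\end{definition}

\begin{lemma}\label{lem:gaps}
Every gap has at least $n/(4d)$ positions, and the number of gaps with $M$ positions is at most $N^{12dM/n}$.
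\end{lemma}

\begin{proof}
Let $E$ be a gap with $M$ positions and put $g\coloneqq1-\sum_{j=1}^k\one_{L_j}$. This function is integer valued, equals $1$ on $E$, and is nonpositive elsewhere. Its sum is at least $N-kn\ge0$, so $\norm{g}_1\le2M$.

Let $J\coloneqq\{i:n_i\ge n/2\}$. For $a\in\Omega$, let $K_a$ be the set of positions $x$ with $x_i=a_i$ for some $i\in J$. A given position lies in $K_a$ for at most a fraction $2d/n$ of all $a$. Hence we may choose $a$ with
\[
\norm{g|_{K_a}}_1\le t\coloneqq4dM/n .
\]
For $I\subseteq J$, let $x^I$ be obtained from $x$ by replacing $x_i$ with $a_i$ for all $i\in I$. Each of the functions $1$ and $\one_{L_j}$ is independent of some coordinate in $J$. We therefore have the identity, familiar from product codes,
\[
\sum_{I\subseteq J}(-1)^{|I|}g(x^I)=0 .
\]
Since $x^I\in K_a$ for $I\ne\varnothing$, the function $g$ is determined linearly by $g|_{K_a}$. In particular $g|_{K_a}\ne0$, and so $t\ge1$. There are $N$ choices of $a$ and at most $(2N+1)^t$ integer tensors of $1$-norm at most $t$. Thus there are at most $N^{3t}$ possibilities for $E$.
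\end{proof}

\section{Rank-one tensors below a random tensor}\label{sec:below}

\begin{definition}\label{def:adm}
A random variable $\xi\ge0$ is \emph{admissible} if
\[
\PP(\xi\ge y)\le e^{-y}\quad\text{for all }y\ge0,\qquad\text{and}\qquad p\coloneqq\PP(\xi\ge12)>0 .
\]
\end{definition}

The exponential law is admissible. After multiplication by a positive constant, which does not affect nonnegative rank, so are the absolute value of a centered Gaussian, the gamma laws of shape at most one, and the Poisson laws.

In this section and in the proof of Theorem~\ref{thm:main}, $A$ is a random tensor with admissible law $\xi$, and
\begin{equation}\label{eq:param}
q\coloneqq n^{1/100},\qquad\varepsilon\coloneqq q^{-4},\qquad\delta\coloneqq q^{-5},\qquad\zeta\coloneqq q^{-24}.
\end{equation}
We assume that $\log N\le q$, so that $d\le2q$, and that $n$ is sufficiently large in terms of $p$. Implied constants depend only on $p$. An event is \emph{likely} if its complement has probability $O(e^{-2q})$.

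We first discretize. Let $\cG$ be the set of tensors $\mu\,u_1\otimes\dots\otimes u_d$ with $\mu\in[0,3q]$ and $u_i\in[0,1]^{n_i}$, where $\mu$ and all coordinates of the $u_i$ are multiples of $N^{-4}$. This set is closed under restriction to a box. Suppose that $R\ge0$ has rank one and $\norm{R}_\infty\le3q$. Normalizing its factors to have largest coordinate $1$ and rounding down, we obtain $R'\in\cG$ with
\begin{equation}\label{eq:round}
0\le R-R'\le(1+3qd)N^{-4}\le N^{-3}.
\end{equation}
For $s\ge2$, the number of tuples $(\mu,u_1,\dots,u_d)$ as above in which the $u_i$ have at most $s$ nonzero coordinates altogether is at most
\begin{equation}\label{eq:count}
N^{5+6s}\le e^{10qs}.
\end{equation}
In particular $\log|\cG|\le20q^2n$. The support of a rank-one tensor $R$ is a box, and we write $s(R)$ for the sum of the cardinalities of its sides.

\begin{lemma}\label{lem:mass}
It is likely that $\norm{A}_\infty\le3q$ and that every nonzero $R\in\cG$ with $R\le A$ satisfies
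\[
\norm{R}_1\le11q\,s(R)\le22q^2n .
\]
\end{lemma}

\begin{proof}
The first assertion fails with probability at most $Ne^{-3q}\le e^{-2q}$. For fixed $R$, admissibility gives $\PP(R\le A)\le\exp(-\norm{R}_1)$. By \eqref{eq:count}, the second assertion fails with probability at most $\sum_{s\ge2}e^{10qs}e^{-11qs}=O(e^{-2q})$.
\end{proof}

We include the event of Lemma~\ref{lem:mass} in all the likely events below.

A \emph{peak} is a position $x$ with $A(x)\ge12$. For $S\subseteq\Omega$ and a tensor $R\ge0$, we measure the contribution of $R$ to the peaks in $S$ by
\[
\varphi_S(R)\coloneqq\sum_{\text{peaks }x\in S}\min\Bigl\{1,\frac{2R(x)}{A(x)}\Bigr\}.
\]
Testing the rank-one tensors below $A$ against a functional is also the basis of the self-scaled bounds of Fawzi and Parrilo \cite{FP}, where the functional is linear. We write $R=R^\sharp+R^\flat$, where $R^\sharp$ retains the entries of $R$ that exceed $\zeta$ and $R^\flat$ retains the others. The next two lemmas control $R^\sharp$.

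\begin{lemma}\label{lem:one}
Let $\alpha_1\ge\dots\ge\alpha_k>0$ have sum one, let $\xi_1,\dots,\xi_k$ be independent copies of $\xi$, and put $W\coloneqq\min_j\xi_j/\alpha_j$. Let
\[
Y_j\coloneqq\one_{\{\xi_j\ge12\}}\min\{1,\alpha_jW/6\},\qquad Z\coloneqq\tfrac12Y_1+Y_2+\dots+Y_k .
\]
Then $\EE Z\le p/2$, and $\PP(Z>y)\le e^{-y}$ for $y\ge0$.
\end{lemma}

\begin{proof}
We have $Z\le W$ and $\PP(W>y)\le\prod_je^{-\alpha_jy}=e^{-y}$. The bound on the mean is clear if $k=1$. Otherwise $W\le W_j\coloneqq\min_{i\ne j}\xi_i/\alpha_i$, where $W_j$ is independent of $\xi_j$ and $\PP(W_j>y)\le e^{-(1-\alpha_j)y}$. With $b=6(1-\alpha_j)/\alpha_j$ we obtain
\[
\EE Y_j\le p\int_0^1e^{-bt}\,dt\le\frac{2p}{2+b}=\frac{p\,\alpha_j}{3-2\alpha_j},
\]
the second inequality being equivalent to $\tanh(b/2)\le b/2$. Hence $\EE Y_1\le p\alpha_1$. For $j\ge2$ we have $\alpha_j\le1/2$, and so $\EE Y_j\le p\alpha_j/2$.
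\end{proof}

\begin{lemma}\label{lem:large}
It is likely that for every $R\in\cG$ with $R\le A$ there is a fiber $L$ with
\[
\varphi_\Omega(R^\sharp)\le\tfrac12\varphi_L(R)+\tfrac12pn+\delta n .
\]
\end{lemma}

\begin{proof}
We may assume that $R^\sharp\ne0$. Let $z$ be a position where $R=\mu\,u_1\otimes\dots\otimes u_d$ is largest. Let $I_i$ be the set of $t\in[n_i]$ such that $R$ exceeds $\zeta$ at the position obtained from $z$ by replacing $z_i$ with $t$. Then $R^\sharp$ is supported in $I_1\times\dots\times I_d$. To simplify notation, suppose that $I_1$ is the largest of these sets.

Let $i\ne1$. On the box with sides $I_1$, $I_i$, and $\{z_j\}$ for $j\ne1,i$, the entries of $R$ are at least $\zeta^2/R(z)\ge\zeta^2/(3q)$. Lemma~\ref{lem:mass}, applied to the restriction of $R$ to this box, gives
\[
|I_1|\,|I_i|\,\zeta^2/(3q)\le11qd\,|I_1| .
\]
Hence $|I_i|\le66q^{51}$, and $|I_2|+\dots+|I_d|=O(q^{52})$.

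Let $L_1,\dots,L_k$ be the fibers of mode $1$ indexed by $I_2\times\dots\times I_d$. The entries of $R$ on $L_j$ form a vector $\alpha_jw$, where $w\in\RR_+^{n_1}$ and the $\alpha_j$ are positive with sum one. We order the fibers so that $\alpha_1\ge\dots\ge\alpha_k$, breaking ties by a fixed rule. The list of pairs $(L_j,\alpha_j)$ is determined by the distinguished mode and by the restrictions of the other $u_i$ to the sets $I_i$. By \eqref{eq:count}, it belongs to a collection of $\exp(O(q^{53}))$ lists that does not depend on $A$.

Fix a list in this collection. For $t\in[n_1]$, let $W^{(t)}$ and $Z^{(t)}$ be the variables of Lemma~\ref{lem:one} formed from the $t$th entries of $A$ on $L_1,\dots,L_k$. They are independent for different $t$. By Proposition~\ref{prop:bern}, $\sum_tZ^{(t)}\le pn/2+\delta n$ except with probability $2\exp(-cq^{90})$. It is therefore likely that this holds for all lists at once. Since $R\le A$ implies $w_t\le W^{(t)}$, we then have
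\[
\varphi_\Omega(R^\sharp)\le\sum_{j=1}^k\varphi_{L_j}(R)\le\tfrac12\varphi_{L_1}(R)+\sum_tZ^{(t)}\le\tfrac12\varphi_{L_1}(R)+\tfrac12pn+\delta n .\qedhere
\]
\end{proof}

A fiber of length $n$ has about $pn$ peaks. Lemma~\ref{lem:large} says that $R^\sharp$ can account for this many peaks only if $R$ accounts for nearly all the peaks of one fiber.

\begin{definition}
A nonnegative rank-one tensor $R$ is \emph{attached} to a fiber $L$ if $\varphi_L(R)\ge(1-\varepsilon)pn$.
\end{definition}

The bound in the next lemma does not depend on the number of terms.

\begin{lemma}\label{lem:leak}
The following is likely. If $R_1+\dots+R_k\le A$ and each $R_j$ is attached to a fiber $L_j$, then all the $L_j$ are long, and for every $x\in\Omega$,
\[
\sum_{j\,:\,x\notin L_j}R_j(x)=O(q^{-2}).
\]
\end{lemma}

\begin{proof}
Call a position \emph{low} if the entry of $A$ there is at most $20\varepsilon$. This has probability $\theta\ge1-e^{-20\varepsilon}\ge10\varepsilon$. There are at most $dN$ fibers, so by Proposition~\ref{prop:mcd} the following are likely.
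\begin{enumerate}[\upshape (i)]
\item Every fiber $L$ has at most $p|L|+\delta n$ peaks and at most $2\theta n$ low positions.
\item If $L\ne L'$ are long fibers of the same mode, there are at least $p\theta n/2-\delta n$ indices $t$ such that the $t$th position of $L$ is a peak and that of $L'$ is low.
\end{enumerate}
By (i), $(1-\varepsilon)pn\le p|L_j|+\delta n$, so $L_j$ is long. A peak at which $R_j<3$ contributes less than $1/2$ to $\varphi_{L_j}(R_j)$. By (i) again, $L_j$ has at most $2(\varepsilon p+\delta)n\le3\varepsilon pn$ such peaks.

Fix $x$ and a mode $i$, and let $L'$ be the fiber of mode $i$ through $x$. Let $J$ be the set of $j$ such that $L_j$ has mode $i$ and $L_j\ne L'$. For $j\in J$, the vector of entries of $R_j$ on $L'$ is $a_j$ times that on $L_j$, for some $a_j\ge0$. By (ii), the number of low positions of $L'$ at which $R_j\ge3a_j$ is at least
\[
p\theta n/2-\delta n-3\varepsilon pn\ge p\theta n/10 .
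\]
Summing the inequality $\sum_{j\in J}R_j\le A$ over the low positions of $L'$ gives
\[
\frac{3p\theta n}{10}\sum_{j\in J}a_j\le20\varepsilon\cdot2\theta n .
\]
Thus $\sum_{j\in J}a_j=O(\varepsilon)$, and $\sum_{j\in J}R_j(x)\le3q\sum_{j\in J}a_j=O(q\varepsilon)$. Adding over the $d\le2q$ modes gives $O(q^2\varepsilon)=O(q^{-2})$.
\end{proof}

It remains to control the small entries. Their sum cannot follow the fluctuations of $A$. As it has to stay below the small entries of $A$, it must be small on average.

\begin{lemma}\label{lem:small}
It is likely that every gap $E$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item $E$ contains at least $(p-\delta)|E|$ peaks.
\item If $R_1,\dots,R_m\in\cG$, $m\le|E|/n$, and $R_1+\dots+R_m\le A$, then
\[
\sum_{x\in E}\sum_{j=1}^mR_j^\flat(x)=O(\delta|E|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a gap $E$ with $M$ positions. Let $\theta\coloneqq\PP(\xi\le\delta)\ge\delta/2$. Put $Z(x)\coloneqq\theta-\one_{\{A(x)\le\delta\}}$ for $x\in E$, and $Z(x)\coloneqq0$ otherwise. The set
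\[
\mathcal F\coloneqq\{R^\flat:R\in\cG,\ \norm{R}_1\le22q^2n\}
\]
contains $0$, and its elements have squared Euclidean norm at most $22\zeta q^2n$. Let $\mathcal S$ consist of those sums $S$ of at most $M/n$ elements of $\mathcal F$, repetitions allowed, for which $\norm{S}_\infty\le3q$. Neither set depends on $A$. Put $\Phi\coloneqq\max_{S\in\mathcal S}\langle S,Z\rangle$. By Proposition~\ref{prop:maxineq},
\[
\EE\Phi\le\frac Mn\,\EE\max_{F\in\mathcal F}\langle F,Z\rangle\le\frac Mn\sqrt{22\zeta q^2n}\,\sqrt{20q^2n}=O(\delta^2M).
\]
Changing one entry of $A$ changes $\Phi$ by at most $3q$. We apply Proposition~\ref{prop:mcd} three times. Except with probability $3\exp(-\frac29q^{-22}M)$, property (i) holds, $\Phi\le\EE\Phi+\delta^2M$, and at most $2\theta M$ positions of $E$ have $A(x)\le\delta$. By Lemma~\ref{lem:gaps}, $M\ge q^{99}/8$ and there are at most $\exp(24q^{-98}M)$ gaps with $M$ positions. Summing over $M$, we see that these three statements are likely to hold for all gaps at once.

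Now let $R_1,\dots,R_m$ be as in (ii). Then $S\coloneqq\sum_jR_j^\flat$ satisfies $S\le A$, and $S\in\mathcal S$ by Lemma~\ref{lem:mass}. Therefore
\[
\theta\sum_{x\in E}S(x)=\langle S,Z\rangle+\sum_{x\in E,\ A(x)\le\delta}S(x)\le O(\delta^2M)+2\theta\delta M .
\]
Dividing by $\theta\ge\delta/2$ proves (ii).
\end{proof}

\section{Random tensors have maximum nonnegative rank}\label{sec:max}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\xi$ be admissible, for example exponential with mean one. There is an $n_0$ such that the following holds in every format with $n\ge n_0$ and $\log N\le n^{1/100}$. With probability at least $1-\exp(-n^{1/100})$, a random tensor $A$ with law $\xi$ satisfies
\[
\rank_+(A)=N/n ,
\]
and for every nonnegative decomposition $A=R_1+\dots+R_{N/n}$ into rank-one terms there is a partition of $\Omega$ into fibers $L_1,\dots,L_{N/n}$ of length $n$ such that
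\[
\norm{R_j-A|_{L_j}}_\infty\le n^{-1/100},\qquad j=1,\dots,N/n .
\]
\end{theorem}

\begin{proof}
For large $n$, the likely events of Section~\ref{sec:below} hold together with probability at least $1-e^{-q}$. Assume that they do, and let $A=R_1+\dots+R_r$ be a nonnegative decomposition with $r\le N/n$. Round each $R_j$ to $R_j'\in\cG$ as in \eqref{eq:round}, so that
\begin{equation}\label{eq:sum}
0\le A-\sum_{j=1}^rR_j'\le N^{-2}.
\end{equation}
Order the terms so that $R_1',\dots,R_k'$ are attached to fibers $L_1,\dots,L_k$ and the other $m=r-k$ terms are attached to no fiber. Put $E\coloneqq\Omega\setminus(L_1\cup\dots\cup L_k)$ and $M\coloneqq|E|$. Then
\[
M\ge N-kn\ge mn .
\]

Suppose that $E\ne\varnothing$. The $L_j$ are long by Lemma~\ref{lem:leak}, so $E$ is a gap. By Lemma~\ref{lem:small}, it contains at least $(p-O(\delta))M$ peaks $x$ at which $\sum_{j>k}(R_j')^\flat(x)\le5$. At such a peak, Lemma~\ref{lem:leak} and \eqref{eq:sum} give
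\[
\sum_{j>k}(R_j')^\sharp(x)\ge A(x)-5-O(q^{-2})-N^{-2}\ge A(x)-6\ge A(x)/2 .
\]
Hence each of these peaks contributes at least $1$ to $\sum_{j>k}\varphi_\Omega((R_j')^\sharp)$. On the other hand, for $j>k$ we have $\varphi_L(R_j')<(1-\varepsilon)pn$ for every fiber $L$. Lemma~\ref{lem:large} now yields
\[
(p-O(\delta))M\le\sum_{j>k}\varphi_\Omega\bigl((R_j')^\sharp\bigr)\le\Bigl(p-\frac{\varepsilon p}2+\delta\Bigr)mn\le\Bigl(p-\frac{\varepsilon p}2+\delta\Bigr)M .
\]
Since $\varepsilon=q\delta$, this is impossible for large $n$.

Thus $E=\varnothing$, and $N\le\sum_j|L_j|\le kn\le rn\le N$. It follows that $k=r=N/n$ and that the $L_j$ partition $\Omega$ into fibers of length $n$. In particular $\rank_+(A)=N/n$. If $x\notin L_j$, then $R_j(x)\le O(q^{-2})+N^{-3}$ by Lemma~\ref{lem:leak}. If $x\in L_j$, then $x$ lies on none of the other fibers, so $0\le A(x)-R_j(x)\le O(q^{-2})+N^{-2}$ by Lemma~\ref{lem:leak} and \eqref{eq:sum}. Both bounds are less than $1/q$ for large $n$.
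\end{proof}

For fixed $d$ we have $\log N\le d\log n$, so the condition on $N$ holds for all large $n$, whatever the lengths of the other sides.

\begin{corollary}
Fix $d$. In every format of order $d$ whose longest side $n$ is sufficiently large,
\[
\frac{\vol(\Delta\cap D_{N/n-1})}{\vol(\Delta)}\le\exp(-n^{1/100}).
\]
In particular, a uniformly random $n\times n\times n$ probability tensor has nonnegative rank $n^2$ with probability tending to one.
\end{corollary}

If only one side has length $n$, the partition in Theorem~\ref{thm:main} is unique. Any two shortest decompositions then agree term by term up to $2n^{-1/100}$. Exact uniqueness cannot be expected, since for positive vectors $f,f'$ and small $t>0$ both sides of
\[
e_1\otimes f+e_2\otimes f'=(e_1+te_2)\otimes f+e_2\otimes(f'-tf)
\]
are nonnegative decompositions.

\section{Random tensors of high order}\label{sec:order}

Some condition on $N$ is necessary in Theorem~\ref{thm:main}. In this section $n$ is fixed, $d\to\infty$, and $A$ is a random tensor whose law is exponential with mean one. Implied constants may depend on $n$. The problem now resembles that of the shortest disjunctive normal form of a random Boolean function. The length of the latter has order $2^d/(\log d\log\log d)$ by work of Korshunov and Kuznetsov; see \cite{Pip}.

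For the lower bound we use a local form of the hyperplane separation bound, which is due to Fiorini; see \cite{Rot}.

\begin{proposition}\label{prop:lower}
There is a $c>0$ such that, with probability tending to one,
\[
\rank_+(A)\ge\frac{cN}{\log d\,(\log\log d)^2}.
\]
\end{proposition}

\begin{proof}
Let $f(x)\coloneqq1$ if $A(x)\ge1$, and $f(x)\coloneqq-1$ otherwise. Then
\[
\EE[A(x)f(x)]=4/e-1>0.4,\qquad\EE e^{f(x)/4}=e^{-3/4}+e^{-1/4}-e^{-5/4}\eqqcolon e^{-\kappa}<1 .
\]
Let $Y(z)$ be the maximum of $0$ and the sums $\sum_{x\in B}f(x)$ over all boxes $B\ni z$. If a nonnegative rank-one tensor $R$ is largest at $z$, then $R/R(z)$ is a convex combination of indicators of boxes containing $z$. Hence $\langle R,f\rangle\le R(z)Y(z)$. Grouping the terms of a shortest decomposition by these positions, we obtain a set $P\subseteq\Omega$ with $|P|\le\rank_+(A)$ and
\begin{equation}\label{eq:sep}
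\langle A,f\rangle\le\sum_{z\in P}A(z)Y(z).
\end{equation}

Put $\Lambda\coloneqq\log(2^nd)$. At most $e^{j\Lambda}$ boxes containing $z$ have exactly $j$ sides that are not singletons, and each of them has at least $2^j$ positions. So for $t>0$,
\[
\PP(Y(z)\ge t)\le e^{-t/4}\sum_{j=0}^d\exp(j\Lambda-\kappa2^j).
\]
An exponent in this sum can be positive only if $j=O(\log\Lambda)$. The sum is therefore at most $e^{y/4}$, where $y=C\log d\log\log d$ and $C$ is a large constant. Thus $\PP(Y(z)\ge y+t)\le e^{-t/4}$.

Let $K\coloneqq3\log\log d$. Call $z$ exceptional if $A(z)>K$ or $Y(z)>2y$. By H\"older's inequality,
\[
\EE\bigl[A(z)Y(z)\one_{\{z\text{ exceptional}\}}\bigr]=O(y)\,(e^{-K}+e^{-y/4})^{1/2}=o(1).
\]
With probability tending to one, the sum of $A(z)Y(z)$ over all exceptional $z$ is thus at most $0.1N$, while $\langle A,f\rangle\ge0.4N$. Then \eqref{eq:sep} gives $0.3N\le2Ky\,|P|$.
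\end{proof}

For the upper bound we first approximate $A$ by a tensor that is constant on large subcubes, and then decompose the small remainder exactly.

\begin{lemma}\label{lem:merge}
Let $k\ge2$, $j\ge1$, and $m\ge k^{8\cdot2^j}$ be integers. Give the points of $\{0,1\}^m$ independent and identically distributed labels, each of which is either blank or one of at most $k^6$ colors. The colored points can be partitioned into monochromatic subcubes in such a way that the expected number of parts of dimension less than $j$ is at most $j2^m/k^2$.
\end{lemma}

\begin{proof}
Choose disjoint groups of coordinates of sizes $m_s\coloneqq k^{8\cdot2^{s-1}}$, $s=1,\dots,j$. This is possible because $\sum_sm_s\le m_j^2\le m$. Start with the colored points as parts. At stage $s$, run through the coordinates $i$ of the $s$th group in order. For each $i$, merge all pairs of parts $B$ and $B+e_i$ that have dimension $s-1$ and the same color; here addition is modulo two. A part of dimension $s-1$ has one free coordinate in each of the first $s-1$ groups.

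Fix such a subcube $B$ and a color. Let $\pi$ be the probability that $B$ is a part of this color just before coordinate $i$ of stage $s$ is treated. This event depends only on the labels in the subcube through $B$ whose free coordinates are those already treated. The corresponding event for $B+e_i$ depends in the same way on a disjoint subcube. Treating $i$ therefore replaces $\pi$ by $\pi-\pi^2$. Unless the result is zero, this increases $1/\pi$ by at least one. At the end of the stage the probability is thus at most $1/m_s$.

There are at most $2^mk^6m_1\cdots m_{s-1}=2^mm_s/k^2$ choices of $B$ and the color. So the expected number of parts of dimension $s-1$ that survive stage $s$ is at most $2^m/k^2$.
\end{proof}

Let $k\ge15$ be one less than a power of two, and let $H\subseteq\{0,1\}^k$ be a Hamming code. Thus the balls of radius one around the $2^k/(k+1)$ points of $H$ partition $\{0,1\}^k$. Such codes were used in \cite{CGG} to compute dimensions of secant varieties. The next lemma is a nonnegative counterpart of that argument.

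\begin{lemma}\label{lem:code}
Let $T$ be a random tensor on $\{0,1\}^k$ whose law is exponential with mean one, and let $\eta\coloneqq k^{-5}$. Define
\[
Q(x)\coloneqq\begin{cases}\eta\max\{\lfloor T(x)/\eta\rfloor-1,\,0\}&\text{if }x\notin H,\\0&\text{if }x\in H.\end{cases}
\]
Then $S\coloneqq T-Q$ is nonnegative and $\EE\rank_+(S)=O(2^k/k)$.
\end{lemma}

\begin{proof}
We have $S=T$ on $H$, and $\min\{T,\eta\}\le S\le2\eta$ off $H$. Put $\rho\coloneqq k^{-2}$, $\tau\coloneqq2\eta/\rho=2k^{-3}$, and $b_h\coloneqq2\rho(k\tau)^h$. For $h\ge2$ we have $b_h\le8k^{-6}\le\eta$. Call $z\in H$ \emph{good} if $T(z)\ge2\rho$, if $T\ge\eta$ at all neighbors of $z$, and if $T\ge b_h$ at all points at Hamming distance $h$ from $z$, for every $h\ge2$. The probability that $z$ is not good is at most
\[
2\rho+k\eta+\sum_{h\ge2}k^hb_h=O(k^{-2}).
\]

For each good $z$ consider the rank-one tensor
\[
R_z(x)\coloneqq\rho\prod_{i\,:\,x_i\ne z_i}t_{z,i},\qquad t_{z,i}\in[0,\tau].
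\]
At any point $x$, the good $z$ at distance at least $h$ from $x$ contribute at most $\sum_{l\ge h}\rho(k\tau)^l\le b_h$ in total. At a neighbor $z+e_i$ of a good $z$, the sum of all these tensors is therefore $\rho t_{z,i}+g_{z,i}(t)$, where $g_{z,i}$ is continuous and $0\le g_{z,i}\le b_2\le\eta$. Since $\eta\le S(z+e_i)\le2\eta$, the map
\[
t\longmapsto\Bigl(\frac{S(z+e_i)-g_{z,i}(t)}{\rho}\Bigr)_{z,i}
\]
sends the cube of parameters into itself. By Brouwer's theorem it has a fixed point. For this choice of $t$, the tensor $X\coloneqq\sum_zR_z$ agrees with $S$ at all neighbors of good points.

We claim that $X\le S$ everywhere. At a good point, $X\le\rho+\eta\le2\rho\le S$. If the nearest good point is at distance $h\ge2$ from $x$, then $X(x)\le b_h\le\min\{T(x),\eta\}\le S(x)$. If there are no good points, then $X=0$. This proves the claim. The tensor $S-X$ is supported on $H$ and on the neighbors of the points of $H$ that are not good. Using one term for each of its nonzero entries, we get $\EE\rank_+(S)\le(2+O(1/k))|H|$.
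\end{proof}

\begin{theorem}\label{thm:order}
Fix $n\ge2$. There are $c,C>0$ such that a uniformly random probability tensor $A$ of format $n_1\times\dots\times n_d$ with $2\le n_i\le n$ satisfies
\[
\frac{cN}{\log d\,(\log\log d)^2}\le\rank_+(A)\le\frac{CN\log\log d}{\log d}
\]
with probability tending to one as $d\to\infty$. In particular, the number of product distributions needed to write a uniformly random distribution on $\{0,1\}^d$ as a mixture is $2^d/(\log d)^{1+o(1)}$.
\end{theorem}

\begin{proof}
We work with exponential entries. The lower bound is Proposition~\ref{prop:lower}. For the upper bound, partition each $[n_i]$ into pairs and at most one singleton. This partitions $\Omega$ into binary cubes. The coordinates of a uniformly random position lie in singletons independently, each with probability at most $1/3$. By Proposition~\ref{prop:mcd}, at most $e^{-d/18}N$ positions lie in cubes of dimension less than $d/2$. We use one term for each of these.

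Choose $k$, one less than a power of two, with $\log d\le k\le2\log d+1$. Write each remaining cube as $\{0,1\}^k\times\{0,1\}^m$, where $d/3\le m\le d$. Applying Lemma~\ref{lem:code} to every block $\{0,1\}^k\times\{y\}$, we write the restriction of $A$ to this cube as $Q+S$ with $\EE\rank_+(S)=O(2^{k+m}/k)$.

For each $x\notin H$, color the points of $\{x\}\times\{0,1\}^m$ by the value of $Q$, leaving blank those at which $A>\log k$. There are at most $k^6$ colors, and a point is blank with probability $1/k$. Apply Lemma~\ref{lem:merge} with the largest possible $j$, so that $2^j\ge\log m/(16\log k)$ and $j\le k$. Each part and each blank point accounts for at most one rank-one term of $Q$. There are at most $2^{m-j}$ parts of dimension at least $j$, and the expected number of other terms is at most $2^{m+1}/k$.

Adding up, we obtain $\rank_+(A)\le O(N\log\log d/\log d)+\Xi$, where $\Xi\ge0$ has mean $O(N/\log d)$. Markov's inequality completes the proof.
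\end{proof}

\section{Best nonnegative rank-$r$ approximations of random tensors}\label{sec:approx}

We return to a fixed order $d$ and consider any sequence of formats with $N/n\to\infty$. Since $N\le n^d$, this implies $n\to\infty$. A rank-one term has about $n_1+\dots+n_d$ parameters. The following deterministic lemma shows that, when there is no cancellation, only $n$ of them matter at the scale of the whole tensor.

\begin{lemma}\label{lem:subspaces}
Fix $K>0$. There are families $\mathcal V$ of subspaces of $\RR^\Omega$ with $\log|\mathcal V|=o(N)$ and the following property. If $r\le N/n$, $X\in D_r$, and $\norm X\le K\sqrt N$, then some $V\in\mathcal V$ satisfies
\[
\dim V\le rn+o(N),\qquad\dist(X,V)=o(\sqrt N).
\]
The error terms are uniform in $r$ and $X$.
\end{lemma}

\begin{proof}
Let $X=R_1+\dots+R_r$ be a nonnegative decomposition. Nonnegativity gives $\sum_j\norm{R_j}^2\le\norm X^2$ and $\sum_j\norm{R_j}_1=\norm X_1$. By the Cauchy--Schwarz inequality,
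\begin{equation}\label{eq:budget}
\sum_j\norm{R_j}\le KN/\sqrt n,\qquad\sum_j\norm{R_j}_1\le KN .
\end{equation}
Put $\beta\coloneqq n^{-1/10}$. The terms with $\norm{R_j}_1\ge n^{3/5}\norm{R_j}$ have norms adding up to at most $\beta KN/\sqrt n$.

Write any other term as $R=\norm R\,u_1\otimes\dots\otimes u_d$ with nonnegative unit vectors $u_i$. The numbers $\norm{u_i}_1$ are at least one and have product less than $n^{3/5}$, so we may choose $d-1$ of them that are at most $n^{3/10}$. Round the coordinates of these $d-1$ vectors down to multiples of $n^{-1/2}$. Each rounded vector $u_i'$ satisfies
\[
\norm{u_i-u_i'}^2\le n^{-1/2}\norm{u_i}_1\le\beta^2,
\]
and there are at most $(n+1)^{n^{4/5}}$ possibilities for it. As the remaining factor varies, the rounded term $R'$ ranges over a subspace of dimension at most $n$. This subspace belongs to a fixed list of $\exp(o(n))$ subspaces. The difference $R-R'$ is a sum of $d-1$ tensors of rank at most one, each of norm at most $\beta\norm R$.

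Let $\mathcal K$ be the convex hull of all real rank-one tensors of norm one. By \eqref{eq:budget} we have written $X=X'+X''$, where $X'$ lies in a sum of at most $r$ subspaces from the list, and $X''\in(d\beta KN/\sqrt n)\,\mathcal K$. Choose a $1/(2d)$-net of cardinality $\exp(O(n))$ in the unit sphere of each $\RR^{n_i}$, and let $\mathcal N$ be the set of tensor products of their elements. Replacing factors one at a time shows that $\mathcal K\subseteq\conv(\mathcal N)+\frac12\mathcal K$, and iterating gives $\mathcal K\subseteq2\conv(\mathcal N)$. By Proposition~\ref{prop:maurey} with $k\coloneqq\lceil\beta N/n\rceil$, the tensor $X''$ is within $2dK\sqrt{\beta N}$ of the span of $k$ elements of $\mathcal N$.

Let $\mathcal V$ consist of all subspaces spanned by at most $N/n$ members of the list and $k$ elements of $\mathcal N$. Since $kn=o(N)$, we have $\log|\mathcal V|\le(N/n)\,o(n)+O(kn)=o(N)$. The subspace found above has dimension at most $rn+k$.
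\end{proof}

\begin{theorem}\label{thm:approx}
Fix $d\ge2$ and a random variable $\xi\ge0$ with finite variance $\sigma^2$. Let $A$ be a random tensor with law $\xi$. As $N/n\to\infty$,
\[
\max_{1\le r\le N/n}\left|\frac{\dist(A,D_r)^2}{N}-\sigma^2\Bigl(1-\frac{rn}{N}\Bigr)\right|\longrightarrow0
\]
in probability.
\end{theorem}

\begin{proof}
For the upper bound, order the fibers of a longest mode lexicographically. Let $X$ agree with $A$ on the first $\max\{r-d,0\}$ of them and equal $\EE\xi$ on the rest. The rest is a disjoint union of at most $d-1$ boxes, and a single box if $r\le d$. Hence $X\in D_r$. The squared error $\norm{A-X}^2$ is a sum of $N-rn+O(n)$ independent copies of $(\xi-\EE\xi)^2$. As $r$ varies, these are partial sums of one sequence. By the law of large numbers they equal $\sigma^2(N-rn)+o(N)$ uniformly in $r$, with probability tending to one.

For the lower bound, suppose first that $\xi\le K$. A best approximation $X\in D_r$ satisfies $\norm X\le2\norm A\le2K\sqrt N$. Take $\mathcal V$ from Lemma~\ref{lem:subspaces} and enlarge each of its members by the all-ones tensor. Then $\dist(A,V)=\dist(A-\EE A,V)$ for $V\in\mathcal V$. Fix $0<t\le1$. By Proposition~\ref{prop:hw} and $\log|\mathcal V|=o(N)$, with probability tending to one,
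\[
\dist(A,V)^2\ge\sigma^2(N-\dim V)-tN\qquad\text{for all }V\in\mathcal V .
\]
Choosing $V$ close to $X$ gives $\norm{A-X}^2\ge\sigma^2(N-rn)-tN-o(N)$ for all $r$.

For general $\xi$, apply this to the entrywise minimum $A_K$ of $A$ and $K$. The distance to $D_r$ is $1$-Lipschitz. As $K\to\infty$, the quantity $\EE\norm{A-A_K}^2/N$ tends to zero uniformly in the format, and the variance of $\min\{\xi,K\}$ tends to $\sigma^2$. The result follows from Markov's inequality.
\end{proof}

\begin{corollary}\label{cor:universal}
If $0<\sigma^2<\infty$, then $\rank_+(A)/(N/n)\to1$ in probability as $N/n\to\infty$ with $d$ fixed.
\end{corollary}

Theorem~\ref{thm:approx} measures the cost of the nonnegativity constraint. Buczy\'nski and Micha{\l}ek \cite{BM} showed that every real $n\times n\times n$ tensor has real rank at most $n^2/3+O(n^{3/2})$. With this many terms the unconstrained error is zero, whereas a best nonnegative approximation of a random tensor leaves two thirds of its variance unexplained.

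We have made no attempt to optimize the exponent $1/100$ or the constant $n_0$ in Theorem~\ref{thm:main}. It would be interesting to know how fast $d$ may grow with $n$ before the nonnegative rank ceases to be maximal, and to remove the powers of $\log\log d$ between the bounds in Theorem~\ref{thm:order}. For laws not covered by Definition~\ref{def:adm}, such as the uniform law on $[0,1]$, Corollary~\ref{cor:universal} gives the nonnegative rank to first order, but we do not know its exact value.

\end{document}
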